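\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\POT}[1]{\mathcal{P}(#1)}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\newcommand{\rk}[1]{\Vert #1\Vert}
\newcommand{\BB}{\mathfrak{B}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\pcf}{pcf}
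\DeclareMathOperator{\ran}{ran}

\title[A covering theorem for ordinal definable sets]{A covering theorem for ordinal definable sets and partitions of successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZFC$ that every infinite cardinal $\nu$ has a subset $z$ such that each $X\subseteq\nu$ is covered by countably many elements of $\HOD_z$ of cardinality at most $|X|$. No assumption on cardinal arithmetic or large cardinals is needed. This result extends Shelah's theorem on definable subsets of singular strong limit cardinals of uncountable cofinality. It implies that the successor of every singular cardinal $\nu$ of uncountable cofinality is computed correctly in $\HOD_z$ for some $z\subseteq\nu$, and therefore never has the $\mathbf{\Sigma}_2$-colouring property. If $\gamma^{\cof(\nu)}<\nu$ for all $\gamma<\nu$, then we show that even the $\mathbf{\Sigma}_1$-colouring property fails at $\nu^+$. This answers a question of L\"ucke for these cardinals, and in particular for strong limit cardinals.
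\end{abstract}

\maketitle

\section{Introduction}

Covering theorems measure the distance between the universe and an inner model of definable sets. The classical examples depend on the absence of large cardinals. This applies to Jensen's theorem for $\mathrm{L}$, and also to Magidor's theorem \cite{Mag} that represents suitably closed sets of ordinals as countable unions of sets in the core model. Even the much larger model $\HOD$ can be far from $\VV$: it can miscompute the successor of every infinite cardinal \cite{CFG}, and every uncountable regular cardinal can be $\omega$-strongly measurable in it \cite{BLS}.

At certain cardinals, one parameter changes this picture. Let $\HOD_z$ denote the class of sets that are hereditarily definable from ordinals and the set $z$. Shelah \cite{Sh497} proved that a singular strong limit cardinal $\nu$ of uncountable cofinality has a subset $z$ with $\POT{\nu}\subseteq\HOD_z$. Neither assumption on $\nu$ can be dropped. Cummings, Friedman, Magidor, Rinot and Sinapova \cite{CFMRS} produced a strong limit cardinal $\nu$ of countable cofinality such that $\nu^+$ is inaccessible in $\HOD_z$ for all $z\subseteq\nu$. And after adding $\nu^+$-many Cohen reals, no such model $\HOD_z$ contains all reals.

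Our main result shows that Shelah's theorem is an instance of a covering theorem that holds at all cardinals.

\begin{theorem}\label{theorem:Main}
For every infinite cardinal $\nu$, there is $z\subseteq\nu$ with the following property: for every $X\subseteq\nu$, there is a sequence $\seq{Y_n}{n<\omega}$ of elements of $\HOD_z$ such that $X\subseteq\bigcup_{n<\omega}Y_n$ and $|Y_n|\leq|X|$ for all $n<\omega$.
\end{theorem}

The sequence $\seq{Y_n}{n<\omega}$ itself need not belong to $\HOD_z$. The least size of a family that covers the subsets of $\nu$ of a given cardinality in this sense is computed by Shelah's \emph{cov vs.\ pp theorem} \cite[II.5.4]{ShCA}. If $\nu$ is singular of uncountable cofinality, then such a family for sets of size $\cof(\nu)$ has at least $\nu^+$ members, and consistently many more. It therefore cannot be enumerated by a subset of $\nu$. Theorem \ref{theorem:Main} says that it can still be defined from one.

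The theorem has the following consequences. Shelah's result follows quickly from the first of them.

\begin{corollary}\label{corollary:Main}
For every infinite cardinal $\nu$, there is $z\subseteq\nu$ such that the following statements hold:
\begin{enumerate}
\item Every $X\subseteq\nu$ with $2^{|X|}\leq\nu$ is a union of countably many elements of $\HOD_z$.
\item If $\nu$ is singular of uncountable cofinality, then $(\nu^+)^{\HOD_z}=\nu^+$.
\end{enumerate}
\end{corollary}

The motivation for these results comes from the following definable version of weak compactness, due to L\"ucke \cite{Lue}.

\begin{definition}
Let $0<n<\omega$. An uncountable regular cardinal $\lambda$ has the \emph{$\mathbf{\Sigma}_n$-colouring property} if every function $c\colon[\lambda]^2\to2$ that is $\Sigma_n$-definable with parameters from $\HH{\lambda}\cup\{\lambda\}$ has a homogeneous set of cardinality $\lambda$.
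\end{definition}

It is shown in \cite{Lue} that the $\mathbf{\Sigma}_2$-colouring property can hold at successors of regular cardinals, at successors of singular cardinals of countable cofinality, and at regular limit cardinals that are not weakly compact. For the remaining class, the successors of singular cardinals $\nu$ of uncountable cofinality, \cite[Proposition 8.2]{Lue} refutes the property when $\nu$ is a strong limit. Corollary \ref{corollary:Main} allows us to remove this assumption.

\begin{theorem}\label{theorem:Sigma2}
If $\nu$ is a singular cardinal of uncountable cofinality, then $\nu^+$ does not have the $\mathbf{\Sigma}_2$-colouring property.
\end{theorem}

L\"ucke asked whether such a successor can have the $\mathbf{\Sigma}_1$-colouring property \cite[Question 10.4]{Lue}. A separate argument gives a negative answer for a class of cardinals that includes the strong limits. We do not settle the question for the other cardinals.

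\begin{theorem}\label{theorem:Sigma1}
Let $\nu$ be a singular cardinal of uncountable cofinality with $\gamma^{\cof(\nu)}<\nu$ for all $\gamma<\nu$. Then there is an injection of $\nu^+$ into $\POT{\nu}$ that is $\Sigma_1$-definable from $\nu^+$ and an element of $\HH{\nu^+}$. In particular, $\nu^+$ does not have the $\mathbf{\Sigma}_1$-colouring property.
\end{theorem}

Apart from Shelah's theorem, the earlier results closest to Theorem \ref{theorem:Main} are compactness theorems for $\HOD$ at singular strong limit cardinals $\nu$ of uncountable cofinality. Goldberg and Poveda \cite{GP} proved that $\HOD$ computes $\nu^+$ correctly if it computes $\delta^+$ correctly for stationarily many $\delta<\nu$. Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP} proved that covering for $\HOD$ cannot first fail at such a $\nu$. They also obtained a variant of Shelah's theorem that assumes $2^{\cof(\nu)}<\nu$ and definable well-orderings of all smaller power sets. Magidor's theorem \cite[Theorem 2.33]{AM} gives covering for inner models of the GCH that have the correct cofinalities and already cover countable sets. Goldberg \cite{Gol} studies covering for $\HOD$ in the presence of strongly compact cardinals.

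Shelah's argument identifies a set through a rank and an ideal on $\cof(\nu)$, and it needs a parameter that enumerates these ideals and the bounded subsets of $\nu$. No such parameter exists in our setting. Instead, we show that a failure of covering produces a scale of $\HOD_z$ that is bounded in $\VV$. The main difficulty is that a least upper bound of this scale is only definable as an equivalence class. We use pcf representations below the first cardinal at which possible cofinalities exceed $\nu$ to bound such a class by a single definable function, and this gives a contradiction.

The paper is organized as follows. Section \ref{section:Pcf} lists the results from pcf theory that we use. In Section \ref{section:Small}, we choose the parameter and prove a selection lemma for definable families of small sets. Section \ref{section:Bounds} contains the central argument, and Section \ref{section:Covering} derives Theorem \ref{theorem:Main} from it. Corollary \ref{corollary:Main} and Theorem \ref{theorem:Sigma2} are proved in Section \ref{section:Successors}. Section \ref{section:Sigma1} contains the proof of Theorem \ref{theorem:Sigma1} and does not use the covering theorem. Section \ref{section:Questions} states the problems that remain.

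\section{Background from pcf theory}\label{section:Pcf}

All results in this section are due to Shelah \cite{ShCA}. Functions are compared pointwise, unless the order carries an ideal as a subscript. A non-empty set $a$ of regular cardinals is \emph{progressive} if $|a|<\min(a)$, and $\pcf(a)$ is the set of cofinalities of ultraproducts of $a$.

\begin{fact}[see \cite{AM}]\label{fact:Basic}
Let $a$ be progressive.
\begin{enumerate}
\item The set $\pcf(a)$ has a maximum, which is the cofinality of $\langle\prod a,\leq\rangle$.
\item There are sets $b_\delta\subseteq a$ for $\delta\in\pcf(a)$, finitely many of which cover $a$, with the following property: for each $\delta$, the sets $b_\delta\cap b_\varepsilon$ with $\varepsilon<\delta$ generate a proper ideal $J$ on $b_\delta$, and there is a $<_J$-increasing cofinal sequence of length $\delta$ in $\prod b_\delta$.
\item If $b\subseteq\pcf(a)$ is progressive, then $\pcf(b)\subseteq\pcf(a)$.
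\end{enumerate}
\end{fact}

Let $\theta$ be an infinite cardinal. The next statement is a form of the \emph{no holes theorem}.

\begin{fact}[{\cite[II.2.3]{ShCA}; see also \cite[Section 2]{BM}}]\label{fact:NoHoles}
Let $a$ be a non-empty set of at most $\theta$ regular cardinals in an interval $(\theta,\gamma]$. If $\tau$ is regular with $\theta<\tau\leq\max\pcf(a)$, then $\tau\in\pcf(a')$ for some set $a'$ of at most $\theta$ regular cardinals in $(\theta,\gamma]$.
\end{fact}

An upper bound $e$ of a $<_J$-increasing sequence $\seq{f_\alpha}{\alpha<\delta}$ of ordinal functions of limit length is \emph{exact} if every $f<_Je$ satisfies $f<_Jf_\alpha$ for some $\alpha$. In this case, $e\leq_Iu$ holds whenever $I\supseteq J$ is an ideal and $u$ is an upper bound modulo $I$. To see this, apply exactness to the function that agrees with $u$ where $u<e$ and is zero elsewhere. In particular, exact upper bounds are unique modulo $J$.

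\begin{fact}[{see \cite[Theorem 2.15 and Lemma 2.19]{AM}}]\label{fact:Eub}
Let $J$ be a proper ideal on a set of size at most $\theta$, let $\delta>\theta^{+3}$ be regular and let $\seq{f_\alpha}{\alpha<\delta}$ be $<_J$-increasing. Assume that every $\alpha<\delta$ of cofinality $\theta^{+3}$ has a club subset $E$ with $\sup_{\beta\in E}f_\beta<_Jf_\alpha$. Then the sequence has an exact upper bound.
\end{fact}

By passing to a club of minimal order-type, we get the same conclusion for all ordinals $\delta$ with $\cof(\delta)>\theta^{+3}$.

\begin{fact}[{see \cite[Section 5]{AM}}]\label{fact:Coherent}
To each non-empty set $a$ of at most $\theta$ regular cardinals above $\theta$, one can assign a sequence $\seq{\varphi^a_\xi}{\xi<\max\pcf(a)}$ in $\prod a$ such that the following holds. If $a$ is such a set, $g\in\prod a$, and $\mathcal A$ is a family of at most $\theta$ non-empty subsets of $a$, then there is $h\geq g$ in $\prod a$ such that for every $b\in\mathcal A$, there is $\xi$ with $h\restriction b=\varphi^b_\xi$.
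\end{fact}

This is the usual analysis of characteristic functions, in the following form. For each $a$, fix minimally obedient universal sequences for the members of $\pcf(a\setminus\{\theta^+\})$. Let $N\prec\HH{\chi}$, with $\chi$ large, be an internally approachable model of size and length $\theta^+$ that contains $a$ and these sequences. Then the function $\tau\mapsto\sup(N\cap\tau)$ on $a\setminus\{\theta^+\}$ is the maximum of finitely many of their terms. Let the functions $\varphi^a_\xi$ enumerate all such finite maxima, allowing an arbitrary value at $\theta^+$ if $\theta^+\in a$. A single model $N$ that contains $g$ and the data for all $b\in\mathcal A$ then provides $h$.

\section{Definable families of small sets}\label{section:Small}

Until the end of Section \ref{section:Successors}, we fix an infinite cardinal $\nu$, a sufficiently large regular cardinal $\chi$ and a model $\BB\prec\HH{\chi}$ of cardinality $\nu$ with $\nu+1\subseteq\BB$. Let $z\subseteq\nu$ code a relation on $\nu$ that is isomorphic to $\langle\BB,\in\rangle$, and set
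$$M=\HOD_z\qquad\text{and}\qquad H=\BB\cap\HH{\nu^+}.$$
We will show that $z$ witnesses Theorem \ref{theorem:Main}.

In this part of the paper, \emph{definable} means definable in $\VV$ from $z$ and ordinals. The class $M$ is a model of $\ZFC$, its elements are definable, and every definable subset of $M$ is an element of $M$. When we pick the \emph{least} element of $M$ with some property, we use the canonical definable well-ordering of $M$. Cofinalities, clubs and pcf are computed in $\VV$, unless we say otherwise.

Every element of $\BB$ of cardinality at most $\nu$ is a subset of $\BB$. Hence $H$ is transitive, and the collapse of $\BB$ maps $A\cap\HH{\nu^+}$ to $A\cap H$ for each $A\in\BB$. It follows that $H\in M$ and that $A\cap H\in M$ for all $A\in\BB$. In particular, $M$ computes cardinalities and cofinalities of ordinals up to $\nu$ correctly. Fix a sequence $\seq{c_y}{0<y\leq\nu}$ in $H$ such that $c_y\colon\cof(y)\to y$ is increasing and cofinal. For successor ordinals, this means $\cof(y+1)=1$ and $c_{y+1}(0)=y$.

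Theorem \ref{theorem:Main} is trivial for sets that are countable or have cardinality $\nu$. Until the end of Section \ref{section:Covering}, we therefore fix an uncountable cardinal $\theta<\nu$. We call a set \emph{small} if its cardinality is at most $\theta$, and \emph{covered} if it is contained in a union of countably many small elements of $M$. Our goal is to show that all small subsets of $\nu$ are covered. Let $R$ be the set of regular cardinals in $(\theta,\nu]$.

We begin with the passage from domination to covering. This step is known from proofs of the cov vs.\ pp theorem; compare the refinement method of Eisworth \cite{Eis}. Given a small set $Y\subseteq\nu+1$, define
$$a(Y)=\{\theta^+\}\cup\Set{\cof(y)}{y\in Y,\ \cof(y)>\theta}.$$
For $h\in\prod a(Y)$, define the small set
$$Y[h]=Y\cup\Set{c_y(\xi)}{y\in Y,\ \xi<\cof(y)\leq\theta}\cup\Set{c_y(h(\cof(y)))}{y\in Y,\ \cof(y)>\theta}.$$
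If $X\subseteq\nu$ is small, then let $g_{X,Y}$ be the pointwise least $g\in\prod a(Y)$ such that $x\leq c_y(g(\cof(y)))$ for all $y\in Y$ with $\cof(y)>\theta$ and all $x\in X\cap y$. This function is monotone in $X$. Finally, write $\up{x}{Y}=\min(Y\setminus x)$ whenever $Y\setminus x\neq\emptyset$. The following statement is immediate from these definitions.

\begin{itemize}
\item[$(\ast)$] Let $x\in X\setminus Y$ and $y=\up{x}{Y}$. If either $\cof(y)\leq\theta$ or $g_{X,Y}(\cof(y))\leq h(\cof(y))$, then $\up{x}{Y[h]}<y$.
\end{itemize}

\begin{lemma}\label{lemma:Descent}
Let $X\subseteq\nu$ be small.
\begin{enumerate}
\item Let $Y_0\subseteq\nu+1$ be small with $X\subseteq\sup(Y_0)$. If $Y_{n+1}=Y_n[h_n]$ and $h_n\geq g_{X,Y_n}$ for all $n<\omega$, then $X\subseteq\bigcup_{n<\omega}Y_n$.
\item Assume that for all small $a\subseteq R$ in $M$ and all $g\in\prod a$, there is a countable $F\subseteq M\cap\prod a$ such that for every $\tau\in a$, there is $h\in F$ with $g(\tau)\leq h(\tau)$. Then $X$ is covered.
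\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\in X$ lies in no $Y_n$, then $(\ast)$ shows that the ordinals $\up{x}{Y_n}$ are strictly decreasing.

(ii) Define small sets $Y_s\in M$ for $s\in{}^{<\omega}\omega$ as follows. Set $Y_\emptyset=\{\nu\}$. Given $Y_s$, apply the assumption to $g_{X,Y_s}$ to obtain $F=\Set{h_n}{n<\omega}$, and set $Y_{s^\frown n}=Y_s[h_n]$. If $x\in X$ and $s$ minimizes $\up{x}{Y_s}$, then $(\ast)$ implies $x\in Y_s$.
\end{proof}

Call an ordinal $\gamma\leq\nu$ \emph{tame} if $\max\pcf(a)\leq\nu$ for all small non-empty $a\subseteq R\cap(\gamma+1)$. If $\gamma$ is tame and $Y\in H$ is a small subset of $\gamma+1$, then Fact \ref{fact:Basic}(i) and elementarity show that $H\cap\prod a(Y)$ is cofinal in $\prod a(Y)$. This yields the following selection lemma.

\begin{lemma}\label{lemma:Selection}
Let $\gamma$ be tame and let $\mathcal X$ be a non-empty definable family of small subsets of $\gamma$. Then some small element of $M$ includes the intersection of countably many members of $\mathcal X$.
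\end{lemma}

\begin{proof}
We may assume that $\mathcal X$ is closed under countable intersections. Set $Y_0=\{\gamma\}$. Given a small subset $Y_n\in H$ of $\gamma+1$, let $h_n$ be the least $h\in H\cap\prod a(Y_n)$ such that $g_{X,Y_n}\leq h$ for some $X\in\mathcal X$. Set $Y_{n+1}=Y_n[h_n]\in H$. The small set $Y=\bigcup_{n<\omega}Y_n$ is definable and hence belongs to $M$. Now pick $X_n\in\mathcal X$ with $g_{X_n,Y_n}\leq h_n$, and let $X=\bigcap_{n<\omega}X_n$. Then $g_{X,Y_n}\leq h_n$ for all $n$, and Lemma \ref{lemma:Descent}(i) gives $X\subseteq Y$.
\end{proof}

If $\nu$ itself is tame, then we can apply Lemma \ref{lemma:Descent}(i) with $Y_0=\{\nu\}$ and functions $h_n\in H$ to see that every small subset of $\nu$ is covered. From now on, \emph{we assume that $\nu$ is not tame}, and we let $\rho\leq\nu$ be the least ordinal that is not tame.

There is a small set $b_*\subseteq R\cap\rho$ with $\max\pcf(b_*)>\nu$, because removing $\rho$ from a witness does not affect this inequality. By minimality, $b_*\nsubseteq\gamma+1$ for all $\gamma<\rho$. Hence $\rho$ is a limit cardinal above $\theta$, and
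$$\kappa=\cof(\rho)$$
is at most $\theta$. Fix an increasing continuous sequence $\seq{\rho_i}{i\leq\kappa}$ in $H$ with $\rho_0>\theta^+$ and $\rho_\kappa=\rho$. For $i\leq\kappa$, let $R_i$ be the set of all $\tau\in R$ that belong to $\pcf(a)$ for some small $a\subseteq R\cap(\rho_i+1)$.

\begin{lemma}\label{lemma:Rho}
\begin{enumerate}
\item $R_\kappa=R$.
\item If $a\subseteq R$ is small, non-empty and bounded in $\rho$, then $\max\pcf(a)<\rho$.
\item If $i\leq\kappa$ and $\tau\in R_i$, then $H$ contains a sequence $\seq{s_\beta}{\beta<\tau}$ of small subsets of $\rho_i$ such that $\Set{\beta<\tau}{s_\beta\subseteq Y}$ is bounded in $\tau$ for every small set $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Fact \ref{fact:NoHoles} to $b_*$.

(ii) Otherwise, Fact \ref{fact:NoHoles} gives $i<\kappa$ with $b_*\subseteq R_i$. The union of witnesses for the elements of $b_*$ is a small set $a'\subseteq R\cap(\rho_i+1)$ with $b_*\subseteq\pcf(a')$. By Fact \ref{fact:Basic}(iii), this contradicts the tameness of $\rho_i$.

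(iii) Pick a small $a\subseteq R\cap(\rho_i+1)$ and a sequence $\seq{f_\beta}{\beta<\tau}$ that is increasing and cofinal in $\prod a$ modulo an ultrafilter. Set $s_\beta=\ran(f_\beta)$. If $Y$ is small, then $\sigma\mapsto\sup(Y\cap\sigma)$ is an element of $\prod a$ that dominates every $f_\beta$ with $s_\beta\subseteq Y$. So these $\beta$ form a bounded set. By elementarity, there is such a sequence in $H$.
\end{proof}

Let $\seq{s^{i,\tau}_\beta}{\beta<\tau}$ denote the least sequence as in (iii). Note that the assignment of these sequences to the pairs $\langle i,\tau\rangle$ is definable.

\section{Definable bounds in reduced products}\label{section:Bounds}

We now show that no function dominates all functions in $M$ modulo a sufficiently closed ideal. The following definition lets us treat the cases $\kappa=\omega$ and $\kappa>\omega$ together. Given a small set $a\subseteq R$, define the small set
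$$Z(a)=\Set{\langle i,\tau\rangle}{0<i\leq\kappa,\ i\text{ is a limit ordinal},\ \tau\in a\cap R_i}.$$
We view each function $f$ on $a$ as a function on $Z(a)$ by setting $f(i,\tau)=f(\tau)$.

\begin{definition}
A proper ideal $I$ on $Z(a)$ is \emph{normal} if the following statements hold:
\begin{enumerate}
\item[(a)] $\Set{\langle i,\tau\rangle\in Z(a)}{i\leq j}\in I$ for all $j<\kappa$.
\item[(b)] If $A_j\in I$ for all $j<\kappa$, then $\Set{\langle i,\tau\rangle}{\exists j<i\ \langle i,\tau\rangle\in A_j}\in I$.
\end{enumerate}
\end{definition}

Since all first coordinates are infinite, normal ideals are closed under countable unions. The ideal in the next lemma is not assumed to be definable.

\begin{lemma}\label{lemma:Main}
Let $a\in M$ be a small subset of $R$, let $I$ be a normal ideal on $Z(a)$ and let $g\in\prod a$. Then there is $h\in M\cap\prod a$ with $\Set{\langle i,\tau\rangle\in Z(a)}{g(\tau)\leq h(\tau)}\notin I$.
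\end{lemma}

\begin{proof}
Suppose that $h<_Ig$ for all $h\in M\cap\prod a$. Let $\bar I$ be the proper ideal $\Set{b\subseteq a}{Z(b)\in I}$. The restriction of $g$ to any finite set lies in $M$, so $\bar I$ contains all finite sets. We may therefore assume that $\min(a)>\theta^{+3}$.

Apply Fact \ref{fact:Basic}(ii) inside $M$, and let $\delta$ be the least element of $\pcf(a)^M$ with $b_\delta\notin\bar I$. By restricting $I$ and $g$, we may replace $a$ with $b_\delta$. Let $J$ be the ideal on $a$ generated in $\VV$ by the sets $b_\delta\cap b_\varepsilon$ with $\varepsilon<\delta$. Then $J$ is definable and $J\subseteq\bar I$. Moreover, $\delta$ is regular in $M$, and $M$ contains a $<_J$-increasing sequence $\seq{k_\alpha}{\alpha<\delta}$ that is cofinal in $M\cap\prod a$. We have no information on the cofinality of $\delta$ in $\VV$.

We first improve this sequence using Shelah's minimization over clubs. Suppose that $\seq{f_\beta}{\beta<\alpha}\in M$ is a sequence in $\prod a$ with $\theta<\cof(\alpha)\leq\theta^{+3}$. For $\tau\in a$, set
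$$m_\alpha(\tau)=\min\Set{\textstyle\sup_{\beta\in E}f_\beta(\tau)}{E\text{ is a club in }\alpha}.$$
Since $\min(a)>\theta^{+3}$, we have $m_\alpha\in\prod a$. This function is definable and so lies in $M$. By intersecting $|a|$-many clubs, we find a single club $E$ with $m_\alpha=\sup_{\beta\in E}f_\beta$.

For $\alpha<\delta$, recursively let $f_\alpha$ be the least element of $M\cap\prod a$ that is $<_J$-above $k_\alpha$ and all earlier $f_\beta$, and that satisfies $f_\alpha>m_\alpha$ if $\cof(\alpha)=\theta^{+3}$. Every initial segment of this construction is definable and hence in $M$, so the required bounds exist. The resulting sequence $\vec f\in M$ is $<_J$-increasing and cofinal in $M\cap\prod a$. Since $J\subseteq\bar I$ and $I$ is proper, we will reach a contradiction by finding an upper bound of $\vec f$ modulo $I$ in $M\cap\prod a$.

Let $P$ be the set of all functions $e$ on $Z(a)$ with $e(i,\tau)<\tau$ everywhere.

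\begin{claim*}
Let $\mathcal E$ be a non-empty definable family of small subsets of $P$. Then there are $h\in M\cap\prod a$ and sets $E_{j,n}\in\mathcal E$ for $j<\kappa$ and $n<\omega$ such that, for all $\langle i,\tau\rangle\in Z(a)$,
$$\bigcap_{j<i,\ n<\omega}\Set{e(i,\tau)}{e\in E_{j,n}}\ \subseteq\ h(\tau).$$
\end{claim*}

\begin{proof}[Proof of the Claim]
For $E\in\mathcal E$, define the small set
$$X_E=\bigcup\Set{s^{i,\tau}_{e(i,\tau)}}{e\in E,\ \langle i,\tau\rangle\in Z(a)}.$$
For $j<\kappa$, apply Lemma \ref{lemma:Selection} to the family $\Set{X_E\cap\rho_j}{E\in\mathcal E}$, and let $Y_j$ be the least small element of $M$ that satisfies its conclusion. Then $Y=\bigcup_{j<\kappa}Y_j$ is small and definable. By Lemma \ref{lemma:Rho}(iii) and the inequality $\kappa<\min(a)$, the equation
$$h(\tau)=\sup\Set{\beta+1}{\beta<\tau,\ \exists i\ (\langle i,\tau\rangle\in Z(a)\wedge s^{i,\tau}_\beta\subseteq Y)}$$
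defines an element $h$ of $M\cap\prod a$.

Pick $E_{j,n}\in\mathcal E$ with $\rho_j\cap\bigcap_{n<\omega}X_{E_{j,n}}\subseteq Y_j$. If $\beta$ belongs to the intersection in the statement of the claim, then $s^{i,\tau}_\beta\cap\rho_j\subseteq Y_j$ for all $j<i$. As $s^{i,\tau}_\beta\subseteq\rho_i=\sup_{j<i}\rho_j$, we get $s^{i,\tau}_\beta\subseteq Y$ and $\beta<h(\tau)$.
\end{proof}

\begin{claim*}
Suppose that $U\subseteq P$ is a non-empty definable set of upper bounds of $\vec f$ modulo $I$, any two of which agree modulo $I$. Then $\vec f$ has an upper bound modulo $I$ in $M\cap\prod a$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Apply the first claim to the family of singletons from $U$ to obtain $h$ and $E_{j,n}=\{e_{j,n}\}$. Fix $e\in U$. For $j<\kappa$, the set $A_j$ of points at which some $e_{j,n}$ differs from $e$ is in $I$. By (b), almost all pairs $\langle i,\tau\rangle$ satisfy $e_{j,n}(i,\tau)=e(i,\tau)$ for all $j<i$ and $n<\omega$. Hence $e<_Ih$.
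\end{proof}

We finish the proof by distinguishing four cases.

\smallskip
\noindent\textbf{Case 1}: $\cof(\delta)\leq\kappa$. For each function $d\colon\kappa\to\delta$ with cofinal range, define $e_d\in P$ by
$$e_d(i,\tau)=\sup_{j<i}f_{d(j)}(\tau).$$
By (a), this is an upper bound of $\vec f$ modulo $I$. By (b), it is $\leq_I$-below every such bound. So the second claim applies to the definable set of all $e_d$.

\smallskip
\noindent\textbf{Case 2}: $\kappa<\cof(\delta)\leq\theta$. Apply the first claim to the family of all sets $\Set{f_\alpha}{\alpha\in C}$, where $C$ is a small club in $\delta$. We obtain $h$ and clubs $C_{j,n}$. The intersection of these clubs is unbounded in $\delta$, and $f_\alpha<h$ holds on $Z(a)$ for each of its elements $\alpha$. Thus $h$ is the required bound.

\smallskip
\noindent\textbf{Case 3}: $\theta<\cof(\delta)\leq\theta^{+3}$. Here $m_\delta$ is the required bound.

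\smallskip
\noindent\textbf{Case 4}: $\cof(\delta)>\theta^{+3}$. By Fact \ref{fact:Eub}, applied in $\VV$, the sequence $\vec f$ has exact upper bounds modulo $J$. They form a definable set and agree modulo $J$. Since $g$ bounds $\vec f$ modulo $\bar I$, each of them is $\leq_{\bar I}$-below $g$. For each exact upper bound $e$, replace all values $e(\tau)\geq\tau$ by $0$. This changes $e$ only on a set in $\bar I$, and the second claim applies to the definable set of functions obtained in this way.
\end{proof}

\section{Proof of the covering theorem}\label{section:Covering}

If $\rho$ has countable cofinality, then the above lemma directly gives the desired conclusion.

\begin{lemma}\label{lemma:Countable}
If $\kappa=\omega$, then every small subset of $\nu$ is covered.
\end{lemma}

\begin{proof}
Suppose that the assumption of Lemma \ref{lemma:Descent}(ii) fails for $a$ and $g$. Then the sets $\Set{\tau\in a}{g(\tau)\leq h(\tau)}$ with $h\in M\cap\prod a$ generate a proper countably complete ideal on $a$. By Lemma \ref{lemma:Rho}(i), we have $Z(a)=\{\omega\}\times a$. The copy of our ideal on this set is normal, contradicting Lemma \ref{lemma:Main}.
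\end{proof}

In the next three lemmas, we assume that $\kappa>\omega$. We first capture certain functions on stationary subsets of $\kappa$. This will allow us to cover the small subsets of $\rho$, and then those of $\nu$.

\begin{lemma}\label{lemma:Capture}
Let $S\subseteq\kappa$ be a stationary set of non-zero limit ordinals, let $x\colon S\to\nu$ and let $Y\in M$ be a small subset of $\nu+1$. Assume that for every $i\in S$, there is a small non-empty $a\subseteq R\cap(\rho_i+1)$ with $x(i)<\max\pcf(a)\in Y$. Then some small element of $M$ contains $x(i)$ for stationarily many $i\in S$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails.

\begin{claim*}
If $W\in M$ is small with $Y\subseteq W\subseteq\nu+1$, then there are functions $h_j\in M\cap\prod a(W)$ for $j<\kappa$ and a club $C\subseteq\kappa$ such that for every $i\in S\cap C$, there is $j<i$ with $\up{x(i)}{W[h_j]}<\up{x(i)}{W}$.
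\end{claim*}

\begin{proof}[Proof of the Claim]
Set $y_i=\up{x(i)}{W}$. For $h\in M\cap\prod a(W)$, let
$$A_h=\Set{i\in S}{\up{x(i)}{W[h]}<y_i}.$$
Let $I$ consist of all subsets of $S$ that are contained, modulo a non-stationary set, in a diagonal union of sets of the form $A_h$. This ideal is closed under diagonal unions. Assume that the claim fails, so that $I$ is proper.

Let $S'$ be the set of $i\in S$ with $x(i)<y_i$ and $\cof(y_i)>\theta$. The set of $i$ with $x(i)\in W$ is non-stationary, so $(\ast)$ shows that $S\setminus S'\in I$. If $i\in S'$ and $a$ is as in the assumption of the lemma, then $\cof(y_i)\leq y_i\leq\max\pcf(a)$. Fact \ref{fact:NoHoles} therefore gives $\cof(y_i)\in R_i$. It follows that
$$\Set{B\subseteq Z(a(W))}{\Set{i\in S'}{\langle i,\cof(y_i)\rangle\in B}\in I}$$
is a normal ideal on $Z(a(W))$. Apply Lemma \ref{lemma:Main} to this ideal and the function $g_{\ran(x),W}$. By $(\ast)$, the resulting $h\in M$ satisfies $A_h\notin I$, a contradiction.
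\end{proof}

Define $W_s$ for $s\in{}^{<\omega}\kappa$, starting with $W_\emptyset=Y$. Given $W_s$, let the claim provide functions $h_j$ and a club $C_s$, and set $W_{s^\frown j}=W_s[h_j]$. There is $i\in S$ that belongs to $C_s$ for all $s\in{}^{<\omega}i$. Then the set of ordinals $\up{x(i)}{W_s}$ with $s\in{}^{<\omega}i$ has no least element, which is absurd.
\end{proof}

Let $\Phi\in\BB$ be an assignment $a\mapsto\seq{\varphi^a_\xi}{\xi<\max\pcf(a)}$ as in Fact \ref{fact:Coherent}, defined on the small non-empty subsets of $R$. If such a set $a$ lies in $H$ and is bounded in $\rho$, then $\Phi(a)\in H$. Recall also that $\Phi\cap H\in M$.

\begin{lemma}\label{lemma:BelowRho}
Every small subset $X$ of $\rho$ is covered.
\end{lemma}

\begin{proof}
We construct small sets $Y^i_n\subseteq\rho_i$ for $i<\kappa$ and $n<\omega$ that increase with $i$. Write $Y_n=\bigcup_{i<\kappa}Y^i_n$. Start with $Y^i_0=\Set{\rho_j}{j<i}$. At stage $n$, use Fact \ref{fact:Coherent} to find $h_n\geq g_{X,Y_n}$ in $\prod a(Y_n)$ and ordinals $x_n(i)<\max\pcf(a(Y^i_n))$ with
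$$h_n\restriction a(Y^i_n)=\varphi^{a(Y^i_n)}_{x_n(i)}$$
for all $i<\kappa$. Set $Y^i_{n+1}=Y^i_n[h_n\restriction a(Y^i_n)]$. Then $Y_{n+1}=Y_n[h_n]$, and Lemma \ref{lemma:Descent}(i) gives $X\subseteq\bigcup_{n<\omega}Y_n$.

By induction on $n$, we now find a stationary set $S_n\subseteq\kappa$ of non-zero limit ordinals and a small family $\mathcal W_n\in M$ such that $Y^i_n\in\mathcal W_n$ for all $i\in S_n$. All members of $\mathcal W_n$ will be small bounded subsets of $\rho$ that lie in $H$. For $n=0$, take $\mathcal W_0=\Set{Y^i_0}{i<\kappa}$. Given $S_n$ and $\mathcal W_n$, apply Lemma \ref{lemma:Capture} to $x_n\restriction S_n$ and the definable set
$$\Set{\max\pcf(a(W))}{W\in\mathcal W_n}\subseteq\rho.$$
We get a small set $T\in M$ and a stationary set $S_{n+1}\subseteq S_n$ with $x_n(i)\in T$ for all $i\in S_{n+1}$. The family
$$\mathcal W_{n+1}=\Set{W[\varphi^{a(W)}_\xi]}{W\in\mathcal W_n,\ \xi\in T\cap\max\pcf(a(W))}$$
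is then as required.

Since $S_n$ is unbounded in $\kappa$ and the sets $Y^i_n$ increase with $i$, the set $Y_n$ is included in the small set $\bigcup\mathcal W_n\in M$.
\end{proof}

\begin{lemma}\label{lemma:Transfer}
Every small subset of $\nu$ is covered.
\end{lemma}

\begin{proof}
We first code the ordinals below each $\tau\in R$ by functions from $\kappa$ to $\rho$.

\begin{claim*}
For every $\tau\in R$, there is a sequence $\seq{u_\beta}{\beta<\tau}\in H$ of functions from $\kappa$ to $\rho$ such that for every small set $Y$, only boundedly many $\beta<\tau$ satisfy $\sup(u_\beta^{-1}[Y])=\kappa$.
\end{claim*}

\begin{proof}[Proof of the Claim]
By Lemma \ref{lemma:Rho}(i), there is a small $a\subseteq R\cap\rho$ with $\theta^+\in a$ and $\tau\in\pcf(a)$. Let $\seq{f_\beta}{\beta<\tau}$ be increasing and cofinal in $\prod a$ modulo an ultrafilter. By Fact \ref{fact:Coherent}, we can choose $u_\beta(i)<\max\pcf(a\cap\rho_i)$ with $f_\beta\restriction(a\cap\rho_i)\leq\varphi^{a\cap\rho_i}_{u_\beta(i)}$. Lemma \ref{lemma:Rho}(ii) shows that $u_\beta(i)<\rho$. Given a small set $Y$, define $k\in\prod a$ by
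$$k(\sigma)=\sup\Set{\varphi^{a\cap\rho_i}_\xi(\sigma)}{i<\kappa,\ \sigma<\rho_i,\ \xi\in Y\cap\max\pcf(a\cap\rho_i)}.$$
If $u_\beta^{-1}[Y]$ is unbounded in $\kappa$, then $f_\beta\leq k$, and this holds for only boundedly many $\beta$. By elementarity, such a sequence exists in $H$.
\end{proof}

Let $\seq{u^\tau_\beta}{\beta<\tau}$ be the least such sequence. We verify the assumption of Lemma \ref{lemma:Descent}(ii) for given $a\in M$ and $g\in\prod a$. By Lemma \ref{lemma:BelowRho}, there are small sets $Y_n\in M$ whose union includes $\ran(u^\tau_{g(\tau)})$ for all $\tau\in a$. Define $h_n\in M\cap\prod a$ by
$$h_n(\tau)=\sup\Set{\beta<\tau}{(u^\tau_\beta)^{-1}[Y_n]\text{ is unbounded in }\kappa}.$$
Fix $\tau\in a$. Since $\kappa$ is regular and uncountable, the preimage of some $Y_n$ under $u^\tau_{g(\tau)}$ is unbounded. For this $n$, we have $g(\tau)\leq h_n(\tau)$.
\end{proof}

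\begin{proof}[Proof of Theorem \ref{theorem:Main}]
The parameter $z$ was chosen independently of $\theta$. Given $X\subseteq\nu$ with $\omega<|X|<\nu$, set $\theta=|X|$. If $\nu$ is tame, then $X$ is covered by the remark after Lemma \ref{lemma:Selection}. Otherwise, Lemma \ref{lemma:Countable} or Lemma \ref{lemma:Transfer} applies.
\end{proof}

\section{Successors of singular cardinals}\label{section:Successors}

The covering theorem implies that scales of $M$ modulo countably complete ideals remain cofinal in $\VV$, whatever their length.

\begin{lemma}\label{lemma:Scales}
Let $a\in M$ be a progressive subset of $\nu+1$ and let $I$ be a proper countably complete ideal on $a$. If a sequence $\seq{f_\alpha}{\alpha<\delta}$ is $<_I$-increasing and cofinal in $M\cap\prod a$, then it is cofinal in $\prod a$.
\end{lemma}

\begin{proof}
Given $g\in\prod a$, cover $\ran(g)$ by sets $Y_n\in M$ of size at most $|a|$. The functions $\tau\mapsto\sup(Y_n\cap\tau)+1$ lie in $M\cap\prod a$, so there are $\alpha_n<\delta$ with $g<_I\sup_{n<\omega}f_{\alpha_n}$. In particular, no $g\in\prod a$ bounds the sequence modulo $I$. This implies $\cof(\delta)>\omega$. Hence the ordinals $\alpha_n$ are bounded by some $\alpha<\delta$, and $g<_If_\alpha$.
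\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:Main}]
(i) Cover $X$ by subsets $Y_n\in M$ of $\nu$ of size at most $|X|$. The power set of the order-type of $Y_n$ has size at most $\nu$, so it is included in $H$. Hence $X\cap Y_n\in M$ for all $n$.

(ii) The cardinal $\nu$ has the same cofinality in $M$ and in $\VV$. By Shelah's theorem on the existence of scales (see \cite[Section 2]{AM}), $M$ contains a progressive set $a$ of order-type $\cof(\nu)$ that is cofinal in $\nu$, and a sequence of length $(\nu^+)^M$ that is increasing and cofinal in $M\cap\prod a$ modulo the ideal of bounded sets. The elements of $a$ are regular in $\VV$ and this ideal is countably complete. By Lemma \ref{lemma:Scales}, the sequence is cofinal in $\prod a$. But any $\nu$-many elements of $\prod a$ have an upper bound modulo bounded sets. Hence $(\nu^+)^M=\nu^+$.
\end{proof}

Given an injection $\iota\colon\nu^+\to\POT{\nu}$, the \emph{Sierpi\'nski colouring} of $\iota$ records, for $\alpha<\beta<\nu^+$, whether $\iota(\alpha)$ precedes $\iota(\beta)$ lexicographically. The lexicographic order of $\POT{\nu}$ has no monotone sequences of length $\nu^+$, so this colouring has no homogeneous set of size $\nu^+$.

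\begin{proof}[Proof of Theorem \ref{theorem:Sigma2}]
By Corollary \ref{corollary:Main}(ii), $\HOD_z$ contains an injection of $\nu^+$ into $\POT{\nu}$, and hence also its Sierpi\'nski colouring. But by \cite[Corollary 3.9]{Lue}, the $\mathbf{\Sigma}_2$-colouring property of $\nu^+$ would give a homogeneous set of size $\nu^+$ for every colouring of $[\nu^+]^2$ with two colours in $\HOD_z$.
\end{proof}

\begin{remark}
(i) To recover Shelah's theorem, let $\nu$ be a singular strong limit of uncountable cofinality and let $A\subseteq\nu$. The set $H$ contains an enumeration of the bounded subsets of $\nu$ in order-type $\nu$. Let $X$ be the set of indices of $A\cap\gamma$, where $\gamma$ ranges over a cofinal subset of $\nu$ of size $\cof(\nu)$. Corollary \ref{corollary:Main}(i) splits $X$ into countably many elements of $M$. One of them contains the index of $A\cap\gamma$ for cofinally many $\gamma$, and so $A\in M$.

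(ii) Countable unions cannot be replaced by single sets in Theorem \ref{theorem:Main}. Suppose that $\cof(\nu)=\omega<\nu$ and that each countable subset of $\nu$ is included in an element of $\HOD_z$ of size less than $\nu$. Enlarge $z$ so that $\HOD_z$ has the correct cofinalities up to $\nu$. Then every scale of $\HOD_z$ at $\nu$ modulo finite sets is cofinal in $\VV$, and hence $(\nu^+)^{\HOD_z}=\nu^+$. In the model of \cite{CFMRS}, this fails for all $z\subseteq\nu$.
\end{remark}

\section{$\Sigma_1$-definable colourings}\label{section:Sigma1}

This section is devoted to the proof of Theorem \ref{theorem:Sigma1}. Like Shelah's theorem, it relies on the ranks of Galvin and Hajnal \cite{GH}. We show that these ranks are absolute to suitable models that compute $\nu^+$ correctly, and then attach an absolute subset of $\nu$ to each rank.

Let $\nu$ be as in the theorem. In this section, we set $\kappa=\cof(\nu)$ and $\lambda=\nu^+$, and we let $L$ be the set of non-zero limit ordinals below $\kappa$. Fix the following objects:
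\begin{itemize}
\item An increasing continuous sequence $\seq{\nu_i}{i<\kappa}$ of cardinals with limit $\nu$ and $\nu_0>2^\kappa$.
\item Injections $e_\beta\colon\beta\to|\beta|$ for $\beta<\nu$.
\item Injections $s_i\colon\nu_i^+\to[\nu_i]^{\leq\kappa}$ for $i\in L$. These exist because $\cof(\nu_i)<\kappa$.
\item The set $K$ of all functions from a subset of $\kappa$ into some $\nu_j$.
\item The set $Q$ of all functions from $L$ into some $[\nu_j]^{\leq\kappa}$, and an injection of $Q$ into $\nu$. We use this injection to well-order $Q$.
\end{itemize}
By our assumption on $\nu$, the tuple $w$ consisting of these objects and $\POT{\kappa}$ is an element of $\HH{\lambda}$.

Set $P=\prod_{i\in L}\nu_i^+$. Given a stationary set $S\subseteq L$, write $g<_Sf$ if $\Set{i\in S}{g(i)\geq f(i)}$ is non-stationary, and let $\rk{f}_S$ be the rank of $f$ in the well-founded order $\langle P,<_S\rangle$. Set $\rk{f}_S=\infty$ for non-stationary $S$, and write $\rk{f}=\rk{f}_L$. The value $\rk{f}_S$ depends only on $f\restriction S$, and it does not decrease when $f$ grows or $S$ shrinks. Any $\nu$-many elements of $P$ have a $<_L$-bound. Hence there is a $<_L$-increasing sequence of length $\lambda$, and every $\alpha<\lambda$ is of the form $\rk{f}$.

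The next lemma collects standard properties of these ranks.

\begin{lemma}\label{lemma:Ranks}
Let $f\in P$ and let $S\subseteq L$ be stationary.
\begin{enumerate}
\item If the diagonal union of sets $S_j\subseteq S$, for $j<\kappa$, equals $S$ modulo a non-stationary set, then $\rk{f}_S=\min_{j<\kappa}\rk{f}_{S_j}$. In particular, $J_f=\Set{A\subseteq L}{\rk{f}_A>\rk{f}}$ is a proper ideal that contains the non-stationary sets and is closed under diagonal unions.
\item $\rk{f}_S<\lambda$.
\item If $f\leq f'\in P$ and $\rk{f}=\rk{f'}$, then $J_f\subseteq J_{f'}$, and $f$ agrees with $f'$ modulo $J_{f'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show by induction on $\alpha$, for all $f$, that $\min_j\rk{f}_{S_j}\geq\alpha$ implies $\rk{f}_S\geq\alpha$. We may assume that the $S_j$ are pairwise disjoint and either stationary or empty. Given $\beta<\alpha$, pick $g_j<_{S_j}f$ with $\rk{g_j}_{S_j}\geq\beta$ for each non-empty $S_j$, and let $g\in P$ agree with $g_j$ on $S_j$. Then $g<_Sf$, and the induction hypothesis gives $\rk{g}_S\geq\beta$.

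(ii) For $g<_Sf$ and $j<\kappa$, define
\begin{equation}\label{equation:Pieces}
S_j=\Set{i\in S}{g(i)<f(i),\ e_{f(i)}(g(i))<\nu_j}.
\end{equation}
These sets satisfy the assumption of (i), and each $g\restriction S_j$ can be computed from $f$, $w$ and an element of $K$. By (i), there are at most $|K|=\nu$ possible values of $\rk{g}_S$.

(iii) The inclusion follows from monotonicity. If the set $A$ on which $f<f'$ is stationary, then $\rk{f'}_A>\rk{f}_A\geq\rk{f'}$.
\end{proof}

Let $\ZFC^-$ be $\ZFC$ without the power set axiom, formulated with Collection and the well-ordering principle. Call a transitive set $N$ \emph{suitable} if $w,\lambda\in N$ and $N$ is a model of $\ZFC^-$ in which $\lambda=\nu^+$ and $P\cap N$ is a set. All sufficiently large models $\HH{\chi}$ with $\chi$ regular are suitable. Since $\POT{\kappa}\subseteq N$, a suitable model is correct about stationary subsets of $\kappa$ and contains all $\kappa$-sequences of subsets of $\kappa$.

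\begin{lemma}\label{lemma:Absolute}
Let $N$ be suitable.
\begin{enumerate}
\item For every $g\in P$, there are sets $S_j\subseteq L$, for $j<\kappa$, whose diagonal union contains a club and that satisfy $g\restriction S_j\in N$.
\item If $f\in P\cap N$ and $S\subseteq L$, then $\rk{f}^N_S=\rk{f}_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\lambda=\nu^+$ in $N$, this model contains a $<_L$-increasing sequence $\seq{f_\beta}{\beta<\lambda}$ in $P$. Suppose that $\Set{i\in L}{f_\beta(i)\leq g(i)}$ is stationary for all $\beta$. As $2^\kappa<\lambda$, the same set $S$ occurs for unboundedly many $\beta$. Then $\rk{g}_S\geq\lambda$, contradicting Lemma \ref{lemma:Ranks}(ii). Thus $g<_Lf$ for some $f\in P\cap N$, and the sets defined by (\ref{equation:Pieces}) for $S=L$ are as required.

(ii) We may assume that $S$ is stationary. Clearly $\rk{f}^N_S\leq\rk{f}_S$. We show by induction on $\alpha$, for all $f$ and $S$, that $\rk{f}_S\geq\alpha$ implies $\rk{f}^N_S\geq\alpha$. Given $\beta<\alpha$, pick $g<_Sf$ with $\rk{g}_S\geq\beta$, and apply (i) to $g$. Set $T_j=S\cap S_j$, and let $g_j\in P\cap N$ extend $g\restriction T_j$. If $T_j$ is stationary, then $g_j<_{T_j}f$ and $\rk{g_j}_{T_j}\geq\beta$, so the induction hypothesis yields $\rk{f}^N_{T_j}>\beta$. Lemma \ref{lemma:Ranks}(i), applied in $N$, now gives $\rk{f}^N_S>\beta$.
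\end{proof}

For $f\in P$ and $j<\kappa$, define $f^j\in Q$ by $f^j(i)=s_i(f(i))\cap\nu_j$. If $A\subseteq L$ is not in $J_f$, then let $q(f,A,j)$ be the least $q\in Q$ with
$$\Set{i\in A}{q(i)=f^j(i)}\notin J_f.$$
For $\alpha<\lambda$, let $Q_\alpha$ be the set of all values $q(f,A,j)$ with $\rk{f}=\alpha$.

\begin{lemma}\label{lemma:Q}
\begin{enumerate}
\item $|Q_\alpha|\leq2^\kappa$ for all $\alpha<\lambda$.
\item The set $\Set{Q_\alpha}{\alpha<\lambda}$ has cardinality $\lambda$.
\item If $N$ is suitable, then $Q_\alpha^N=Q_\alpha$ for all $\alpha<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, there are $j$, $A$, $B$ and functions $f_\xi$ of rank $\alpha$, for $\xi<(2^\kappa)^+$, such that the values $q_\xi=q(f_\xi,A,j)$ are distinct and $B=\Set{i\in A}{q_\xi(i)=f_\xi^j(i)}$ for all $\xi$. Colour each pair $\xi<\eta$ by the least $i$ with $f_\xi(i)>f_\eta(i)$, using an extra colour if there is none. The Erd\H{o}s--Rado theorem gives an infinite homogeneous set, which must have the extra colour. So there are $\xi<\eta$ with $f_\xi\leq f_\eta$. By Lemma \ref{lemma:Ranks}(iii), the set of $i\in B$ with $f_\xi(i)=f_\eta(i)$ lies in neither $J_{f_\eta}$ nor $J_{f_\xi}$. On this set, the functions $q_\xi$, $f^j_\xi$, $f^j_\eta$ and $q_\eta$ all agree. Minimality now yields $q_\xi=q_\eta$, a contradiction.

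(ii) By (i), the set $Y_\alpha=\bigcup\Set{q(i)}{q\in Q_\alpha,\ i\in L}$ has at most $2^\kappa$-many subsets of size at most $\kappa$. Hence
$$h_\alpha(i)=\sup\Set{\beta+1}{\beta<\nu_i^+,\ s_i(\beta)\subseteq Y_\alpha}$$
defines an element of $P$ that depends only on $Q_\alpha$. Pick $f\in P$ with $\rk{f}=\alpha$. For $j<\kappa$, the set $A_j=\Set{i\in L}{f^j(i)\nsubseteq Y_\alpha}$ is in $J_f$, since otherwise $q(f,A_j,j)\in Q_\alpha$ would agree with $f^j$ at a point of $A_j$. So the complement $S$ in $L$ of the diagonal union of these sets is stationary. For $i\in S$, we have $s_i(f(i))\subseteq Y_\alpha$ and therefore $f(i)<h_\alpha(i)$. This shows that $\rk{h_\alpha}_S>\alpha$.

For a fixed $h\in P$, Lemma \ref{lemma:Ranks}(ii) and the inequality $2^\kappa<\lambda$ show that the ranks $\rk{h}_S$ with $S$ stationary are bounded in $\lambda$. Thus the map $\alpha\mapsto Q_\alpha$ has bounded fibres.

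(iii) The inclusion $Q^N_\alpha\subseteq Q_\alpha$ follows from Lemma \ref{lemma:Absolute}(ii). Conversely, let $q=q(f,A,j)$ with $\rk{f}=\alpha$. By Lemma \ref{lemma:Absolute}(i) and the closure of $J_f$ under diagonal unions, there is $B\subseteq A$ with $B\notin J_f$, $f\restriction B\in N$ and $q\restriction B=f^j\restriction B$. Let $f_*\in P\cap N$ agree with $f$ on $B$, and with some function in $P\cap N$ of rank greater than $\alpha$ on $L\setminus B$. By Lemma \ref{lemma:Ranks}(i), we have $\rk{f_*}=\alpha$. Hence $J_f$ and $J_{f_*}$ contain the same subsets of $B$. It follows that $q=q(f_*,B,j)\in Q^N_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Sigma1}]
Use the fixed injection of $Q$ into $\nu$ to identify each $Q_\alpha$ with a subset of $\nu$. Let $\iota$ enumerate these sets without repetitions, in the order of their first appearance. By Lemma \ref{lemma:Q}(ii), this is an injection of $\lambda$ into $\POT{\nu}$. By Lemma \ref{lemma:Q}(iii), we have $\iota(\alpha)=x$ if and only if there is a suitable $N$ in which the above construction produces the value $x$ at $\alpha$. This is a $\Sigma_1$-statement with parameters $\lambda$ and $w$. The Sierpi\'nski colouring of $\iota$ is then definable in the same way, and it has no homogeneous set of size $\lambda$.
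\end{proof}

\section{Open questions}\label{section:Questions}

The proof of Theorem \ref{theorem:Sigma1} uses its arithmetic assumption to place both the subsets of $\cof(\nu)$ and the bounded $\cof(\nu)$-sequences in $\nu$ into the parameter. We do not know whether the first use suffices.

\begin{question}
Let $\nu$ be a singular cardinal of uncountable cofinality with $2^{\cof(\nu)}<\nu$. Must the $\mathbf{\Sigma}_1$-colouring property fail at $\nu^+$?
\end{question}

If $2^{\cof(\nu)}>\nu$, then a transitive model that contains the parameter and computes $\nu^+$ correctly may still be wrong about stationary subsets of $\cof(\nu)$. The definitions in Section \ref{section:Bounds} refer to the clubs of $\VV$, and our arguments give no $\Sigma_1$-definition in this situation. The first open instance of L\"ucke's question is therefore the following one.

\begin{question}
Is it consistent that $\aleph_{\omega_1+1}$ has the $\mathbf{\Sigma}_1$-colouring property?
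\end{question}

\end{document}
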